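# A short proof of the 13k-kernel for Planar Feedback Vertex Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy and Kowalik showed that Planar Feedback Vertex Set has a kernel with at most $13k-24$ vertices, computable in expected linear time. Their proof uses seventeen rules and a region decomposition. We give a self-contained proof with three rules and a final size test. The main observation is that a Y–Δ transformation at a degree-three vertex lying in a triangle never changes the feedback vertex number. The size bound follows from Euler's formula applied to one triangulation.

## 1. Introduction

A *feedback vertex set* of a graph $G$, or *solution* for short, is a vertex set $Z$ such that $G-Z$ is a forest. A solution is *optimal* if it has the minimum possible size, denoted $\operatorname{fvs}(G)$. Planar Feedback Vertex Set asks whether $\operatorname{fvs}(G)\le k$ for a given planar graph $G$ and integer $k$.

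**Previous results.** Bodlaender and Penninkx [3] gave a kernel with $112k$ vertices. Abu-Khzam and Bou Khuzam [1] improved this to $97k$, Xiao [7] to $29k$, and Bonamy and Kowalik [4] to $13k-24$. Sheng and Xiao [6] still list $13k$ as the latest bound in 2026, and I know of no proof of it other than that of [4]. The implementation in [5] omits the last five rules of [4] and settles for $15k$.

We prove the theorem of [4] at full strength.

**Theorem.** *There is an algorithm that, given an $n$-vertex planar graph $G$ and an integer $k$, runs in expected $O(n)$ time and either decides whether $\operatorname{fvs}(G)\le k$, or outputs an equivalent instance $(G',k')$ with $G'$ planar, $k'\le k$ and $|V(G')|\le 13k'-24$.*

When the algorithm decides that the answer is yes, it can output the empty graph. This meets the bound $13k-24$ for every $k\ge2$. For $k\le1$ that bound is negative, and the algorithm always decides the instance.

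**What is new.** The contribution is the proof, which is simpler in three ways.

1. One Y–Δ lemma (Lemma 1) replaces all the gadget replacements of [4]. No rule creates a vertex, and planarity is evidently preserved.
2. The hardest part of [4] is the reduction of five-vertex paths. It takes five rules, three gadgets and a long case analysis. Here it is one vertex-deletion rule with a short proof (Lemma 3).
3. Two counts in a triangulation (Lemma 4) replace the region decomposition, its three families of chains, the maximality argument and the induction inside each face.

**What is borrowed.** The structures to be excluded are essentially those of [4], and so is the implementation by a queue and hash tables. Rule 3 sharpens the rule of [1] for six-vertex paths. Rules 7 and 8 of [4] perform Y–Δ transformations in special situations. The same operation is used as the "triangle rule" for treewidth [2]. None of the results of these papers is used below.

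**Conventions.** Graphs may have loops and parallel edges, which form cycles of length one and two. Degrees count edges with multiplicity. We always discard copies of an edge beyond the second, which does not change the solutions. A path may consist of a single vertex.

## 2. The three rules

We use two operations.

* To **take** a vertex $v$, delete it and decrease $k$ by one. This gives an equivalent instance if some optimal solution contains $v$.
* To **eliminate** a loopless vertex $v$ of degree at most three, delete it and, for every two of its edges $vp$ and $vq$, add an edge $pq$ (a loop if $p=q$). For degree three this is the Y–Δ transformation.

Both operations preserve planarity, since each new edge can be drawn alongside the two edges it comes from.

### Easy vertices

**Lemma 1.** *Eliminating a loopless vertex $v$ preserves $\operatorname{fvs}$ in each of the following cases:*

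* *(a) $v$ has degree at most two;*
* *(b) $v$ has degree three, and some optimal solution contains a neighbour of $v$;*
* *(c) $v$ has degree three and lies on a cycle of length two or three.*

*Proof.* Let $G'$ be the new graph. Call a vertex set $Z$ *good* if $v$ has at most two edges to vertices outside $Z$. If $Z$ is good and $v\notin Z$, then $G'-Z$ arises from $G-Z$ by eliminating a vertex of degree at most two. Such a $Z$ therefore solves $G$ if and only if it solves $G'$.

Every solution of $G'$ is good, because if $v$ has degree three then the three new edges contain a cycle. Hence $\operatorname{fvs}(G)\le\operatorname{fvs}(G')$.

In cases (a) and (b), $G$ has a good optimal solution $Z$. If $v\in Z$, then $v$ has degree two in $G-(Z\setminus\{v\})$, and we can replace $v$ in $Z$ by one of its neighbours in that graph. So we may assume $v\notin Z$. Then $Z$ solves $G'$, and $\operatorname{fvs}(G')\le\operatorname{fvs}(G)$.

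We now reduce (c) to (b). Name the edges of $v$ as $vp,vq,vr$ so that either $p=q$, or $p,q,r$ are distinct and $pq$ is an edge. Let $Z$ be an optimal solution avoiding $p,q,r$. Then $v\in Z$, and we claim that $v$ can be replaced by $p$ or by $q$.

If $p=q$, this holds because every cycle through $v$ contains $p$. Otherwise, suppose both replacements fail. Then $G-Z$ contains a $q$–$r$ path avoiding $p$ and a $p$–$r$ path avoiding $q$. Together they connect $p$ to $q$ without using the edge $pq$, which is impossible in the forest $G-Z$. ∎

Call a vertex **easy** if it has a loop, or has degree at most two, or has degree three and lies on a cycle of length two or three. By Lemma 1 the following rule is correct.

> **Rule 1.** Given an easy vertex, take it if it has a loop, and eliminate it otherwise.

### Strips and tails

Let $a,b$ be vertices, possibly equal, which we call the *hubs*. An $(a,b)$-**strip** is a path in $G-\{a,b\}$ each of whose vertices is adjacent to a hub and has degree at most two in $G-\{a,b\}$.

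For $a\ne b$, an $(a,b)$-**tip** is a vertex that is adjacent to both hubs and has degree at most one in $G-\{a,b\}$. An $(a,b)$-**tail** is an $(a,b)$-strip that starts at such a tip. The degree conditions give the following.

> **(†)** A cycle of $G-\{a,b\}$ that meets an $(a,b)$-strip contains the whole strip. In particular, no such cycle meets an $(a,b)$-tail.

> **Rule 2.** Let $A$ be a set of three vertices, none of them easy, that is a union of $(a,b)$-tails. Choose a tip $x\in A$. If $x$ has a double edge to a hub, take that hub. Otherwise eliminate $x$.

**Lemma 2.** *Rule 2 is correct.*

*Proof.* We first show that some optimal solution contains a hub. Let $Z$ be an optimal solution containing neither hub. By (†), $(Z\setminus A)\cup\{a,b\}$ is a solution, so it suffices to show that $|Z\cap A|\ge2$. Suppose instead that $|Z\cap A|\le1$.

If $A$ consists of three tips, then two of them form a 4-cycle with $a$ and $b$ in $G-Z$, a contradiction.

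Otherwise $A=\{t,y,z\}$, where $t,y$ are the first two vertices of a tail. They form a triangle with a hub and are not easy, so both have degree at least four. Thus $t$ has a double edge to a hub, which forces $t\in Z$ and $y,z\notin Z$. The vertex $y$ has at least two edges to the hubs. No two of them are parallel, since $G-Z$ is a forest, so $y$ is adjacent to both hubs. Finally, $z$ is a tip or a neighbour of $y$. In the first case $a,y,b,z$ form a 4-cycle in $G-Z$. In the second, $y$, $z$ and a hub form a triangle in $G-Z$. Both are contradictions.

So some optimal solution $Z^*$ contains a hub. If $x$ has no double edge to a hub, then it has degree three and Lemma 1(b) applies. Suppose $x$ has a double edge to $a$, say, and $a\notin Z^*$. Then $b,x\in Z^*$, and by (†) we can replace $x$ by $a$. ∎

> **Rule 3.** Given a strip with five vertices, none of them easy, take a hub that is adjacent to at least three of them.

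**Lemma 3.** *Rule 3 is correct.*

*Proof.* Let $P=v_1v_2v_3v_4v_5$ be the strip, let $a$ be the hub taken, and let $b$ be the other hub. Let $Z$ be an optimal solution with $a\notin Z$. We find a solution that contains $a$ and is no larger. Put
$$X=Z\cap(V(P)\cup\{b\}),\qquad Y=Z\setminus X .$$
We use the following count.

> **(∗)** If $b\notin Z$, then $j$ disjoint paths of $G-Z-\{a,b\}$ send at most $j+1$ edges to the hubs. If equality holds, then the paths, the hubs and these edges form a tree.

Indeed, contracting the paths leaves a forest on at most $j+2$ vertices.

*Step 1: we may assume that $|X|=2$ and that $P$ lies on a cycle avoiding $Y\cup\{a,b\}$.* Since $a$ has several neighbours on $P$, the set $Z$ meets $P$. If $|X|=1$, then $b\notin Z$, and $P-X$ consists of at most two paths sending at least four edges to the hubs. This contradicts (∗). If $|X|\ge3$ we are done, since $Y\cup\{a,b,v_1\}$ is a solution by (†).

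So let $|X|=2$. If $Y\cup\{a,b\}$ is a solution, we are again done. Otherwise some cycle $C$ avoids this set. It meets $Z$, so it meets $P$, and by (†) it contains $P$.

*Step 2: the hubs alternate along $P$.* If $b\in X$, then $C-Z$ is a path containing two neighbours of $a$, which gives a cycle in $G-Z$. Hence $b\notin Z$ and $X\subseteq V(P)$.

Now $C-X$ consists of at most two paths, and the three vertices of $P-X$ send at least three edges to the hubs. So (∗) holds with $j=2$ and with equality. This means that:

* the two vertices of $X$ are not consecutive on $P$;
* each vertex of $P-X$ has exactly one edge to the hubs, and so has degree three;
* these three edges, the hubs and $C-X$ form a tree $T\subseteq G-Z$.

Every edge of $P$ thus has an end of degree three. That end is not easy, so it lies in no triangle. Hence consecutive vertices of $P$ have no common hub. It follows that $v_1,v_3,v_5$ are adjacent to $a$ but not $b$, and $v_2,v_4$ are adjacent to $b$ but not $a$.

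*Step 3: the exchange.* The path $C-\{v_2,v_3,v_4\}$ forms a cycle with $a$, so $X\ne\{v_2,v_4\}$. Reversing $P$ if necessary, assume $v_2\notin X$, so that $v_2$ has degree three. We claim that $Y\cup\{a,v_4\}$ is a solution.

Suppose a cycle $D$ avoids this set. Then $D$ also avoids $v_3$ and $v_5$, which have degree at most one in $G-\{a,v_4\}$. Since $D$ meets $Z$, it contains $v_1$ or $v_2$. Both have degree two in $G-\{a,v_3\}$. So $D$ contains the path $u\,v_1v_2\,b$, where $u$ is the other neighbour of $v_1$ on $C$.

The rest of $D$ is a $u$–$b$ path that avoids $P$ and therefore lies in $G-Z$. The tree $T$ also contains a $u$–$b$ path, and that path enters $b$ from $P$. So the forest $G-Z$ contains two different $u$–$b$ paths, a contradiction. ∎

## 3. The size bound

A **configuration** is one of the following:

* **(C1)** one vertex that has a loop, or has degree at most two, or has degree three and a double edge;
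* **(C2)** three vertices that form a union of $(a,b)$-tails, for some $a,b$;
* **(C3)** five vertices that form a strip.

Every configuration lets us apply a rule: Rule 1 if it contains an easy vertex, and Rule 2 or 3 otherwise.

**Lemma 4.** *Let $G$ be a planar graph with no configuration. If $k\ge3$ and $\operatorname{fvs}(G)\le k$, then $|V(G)|\le13k-24$.*

*Proof.* We may assume $|V(G)|\ge k$ and fix a solution $S$ of size exactly $k$. Strips and tails will always refer to $G$. Since there is no (C1), all degrees in $G$ are at least three, and:

> **(i)** Every vertex of degree at most one in $G-S$ has at least two distinct neighbours in $S$.

Since there is no (C2), and initial segments of tails are tails:

> **(ii)** For each pair $a,b$, at most two vertices lie on $(a,b)$-tails.

*Step 1: triangulate.* Suppose a component of $G-S$ has fewer than three neighbours in $S$. By (i) it has exactly two, say $a$ and $b$, and its leaves (or its only vertex) are $(a,b)$-tips. By (ii) it is a path, and hence an $(a,b)$-tail. Contract it into $a$, which makes $a$ and $b$ adjacent.

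Do this for all such components. Let $F$ be the forest formed by the remaining components of $G-S$, and say it has $f$ vertices and $c$ trees.

Delete loops and duplicate edges. Every component of the resulting graph meets $S$, so we can make it connected by adding edges within $S$, keeping it simple and planar. Embed it in the plane. Every facial walk has length at least three. It also visits $S$, because it either contains a cycle or traverses the whole graph.

In each face, choose a corner at a vertex of $S$ and triangulate the face by diagonals from that corner. Loops and parallel edges are allowed here. We obtain a connected plane graph $H$ with $H-S=F$ in which every face has length three. By Euler's formula, $H$ has $2(k+f)-4$ faces and $3(k+f)-6$ edges.

*Step 2: count.* For $v\in V(F)$, let $s(v)$ be the number of edges of $H$ from $v$ to $S$. No two edges of $F$ are consecutive around $v$, since the face between them would give a closed walk of length three in $F$. Together with (i), this yields
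$$s(v)\ge\max\{2,\deg_F(v)\}.$$
Call $v$ *small* if $s(v)=2$ and *big* otherwise. Let $\beta$ be the number of big vertices, so that $2f+\beta\le\sum_v s(v)$. Let $e$ be the number of edges of $H[S]$.

Each edge between $S$ and $F$ occurs twice in the facial walks, and each face accounts for at most two such occurrences. Hence $\sum_v s(v)\le2(k+f)-4$. Counting all edges of $H$ gives $e+\sum_v s(v)+(f-c)=3(k+f)-6$. Therefore
$$\beta\le2k-4\qquad\text{and}\qquad\beta+e\le3k-6+c.\tag{1}$$

*Step 3: bound the small vertices.* Let $v$ be small, with edges $va$ and $vb$ to $S$ in $H$ (possibly $a=b$). In the cyclic order around $v$, every edge $vw$ of $F$ lies directly between $va$ and $vb$. So $w$ is adjacent in $H$ to both $a$ and $b$. In particular, adjacent small vertices have the same neighbours in $S$ in the graph $H$.

Call the components of $F$ minus its big vertices *pieces*. Small vertices have degree at most two in $F$, so by the last paragraph each piece is an $(a,b)$-strip for some $a,b\in S$. Every tree of $F$ has at least three neighbours in $S$, so it contains a big vertex. There are two kinds of pieces.

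* *All vertices of the piece have degree two in $F$.* Then the piece joins two big vertices. Replacing each such piece by an edge gives a forest on the big vertices with at least $c$ components. So there are at most $\beta-c$ such pieces. Each has at most four vertices, as there is no (C3).
* *The piece has a vertex $v$ with $\deg_F(v)\le1$.* By (i), $a\neq b$ and the piece is an $(a,b)$-tail. The edges $va$ and $vb$ are consecutive around $v$, so $ab$ is an edge of $H$.

The pieces of the second kind and the components contracted in Step 1 are all tails whose hubs are adjacent in $H[S]$. By (ii), they have at most $2e$ vertices in total. Using (1), we conclude that
$$
\begin{aligned}
|V(G)|&\le k+\beta+4(\beta-c)+2e\\
&=k+3\beta+2(\beta+e)-4c\\
&\le k+3(2k-4)+2(3k-6+c)-4c\\
&\le13k-24. \qquad ∎
\end{aligned}
$$

## 4. Proof of the theorem

**The algorithm.** While there is a configuration, use it to apply a rule. By Lemmas 1–3, this ends with an equivalent planar instance $(G',k')$ with $k'\le k$.

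If $|V(G')|>13\max\{k',3\}-24$, answer no, which is correct by Lemma 4. Otherwise, if $k'\ge3$, output $(G',k')$. In the remaining case $G'$ has at most 15 vertices, and we decide the instance by exhaustive search.

It remains to run the loop in expected linear time.

**Data structures.** The planar input has $O(n)$ edges. Each rule deletes one vertex and inserts at most three edges. So there are at most $n$ rule applications, and $O(n)$ edge insertions and deletions in total.

We keep degrees and doubly linked adjacency lists. A hash table indexed by vertex pairs stores the edges between $a$ and $b$ and a doubly linked list $L(a,b)$ of the $(a,b)$-tips. Empty entries are omitted. A tip has at most three neighbours, so each vertex lies in at most three lists, which are determined by its incident edges. Each edge update therefore takes expected constant time. Testing whether a vertex is easy also takes expected constant time, and hence so does choosing the rule for a given configuration.

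**Local search.** Given a vertex $v$, we can in expected constant time either find a configuration or certify that $v$ lies in none.

First test (C1) at $v$. Vertices of strips have degree at most six, and the hubs of a strip can be chosen among its neighbours. So we can list all strips through $v$ with at most five vertices, together with all such choices of hubs, in constant time. This detects any (C3) containing $v$. It also gives a bounded number of candidate pairs $a,b$ for a (C2) containing $v$.

For each candidate pair, read three tips from $L(a,b)$, or all of them if there are fewer. Follow the tail from each of these tips for up to three vertices. This finds a (C2) with hubs $a,b$ whenever one exists.

**The queue.** Start with a queue containing all vertices. Whenever an edge is inserted or deleted, append its ends. Repeatedly run the local search at the first vertex $v$ of the queue. If it finds a configuration, apply a rule and leave $v$ in the queue. If it finds none, or if $v$ has already been deleted, remove this queue entry.

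Whether a vertex set is a configuration depends only on the edges incident with it. So every configuration contains a queued vertex at all times, and no configuration remains when the queue is empty. There are $O(n)$ queue entries in total, and each iteration removes an entry or applies a rule. The expected running time is therefore $O(n)$. ∎

**Remark.** Rule 2 also replaces a rule that is unsafe as printed in the arXiv version of [4]. Given three $(a,b)$-tips, Rule 6 there deletes them together with both hubs and decreases $k$ by two. For a counterexample, start from $K_{2,3}$ and join each of its three degree-two vertices by one edge to its own copy of $K_4$. This graph has a solution of size 7, consisting of one hub and two vertices of each $K_4$. With $k=7$, that rule leaves three copies of $K_4$ and $k=5$, a no-instance. Our Rule 2 eliminates one tip instead.
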